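\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\B}{\mathcal B}
\newcommand{\Y}{\mathcal Y}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Proof of the transition from chaotic to regular motion\\ in a regenerative cutting process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a model of regenerative cutting with time delay, a three-quarter power force law, contact loss and impacts. Litak, Schubert and Radons found in simulations that it passes from chaotic to regular motion as the cutting speed grows. For narrow chips we prove that such a transition occurs and give its location in closed form, on the whole first instability lobe and on the high-speed half of every other lobe. On one side motions become steady or periodic, and the 0-1 test gives $K=0$. On the other side there is a chaotic attractor without periodic windows, and the test gives $K=1$ for almost every start-up amplitude in a given range and almost every test frequency. We also obtain the entropy of the attractor to leading order.
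\end{abstract}

\section{Introduction}
Chatter limits the surface quality that can be reached in turning. Its main source is regeneration: the tool cuts a surface that it shaped one revolution earlier. The resulting delay equations \cite{Stepan} lose stability in subcritical Hopf bifurcations \cite{KSM}. The region where steady cutting and chatter coexist was estimated in \cite{DWS} and, by averaging, in \cite{MIS}. Once the tool leaves the material, the dynamics has been explored mainly by simulation, Galerkin projection and numerical continuation \cite{Litak,WC,DBWS,JPR}. In particular, Litak, Schubert and Radons \cite{LSR} applied the 0-1 test \cite{GM04,GM09} to simulated time series of a model with impacts. They concluded that chaos gives way to regular motion at higher speed.

Proofs of chaos exist for neighbouring problems. Horseshoes were found in a planar map for highly interrupted milling \cite{SSH} and in impact oscillators without delay \cite{Kry}, where grazing produces a square-root singularity \cite{Nordmark}. Recently, symbolic dynamics in the Mackey--Glass delay equation was established with computer assistance \cite{HLM}. Such invariant sets need not attract, so they do not determine what a time series will show. To our knowledge, no chaotic attractor has been proved to exist in a delay equation of turning.

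Here we prove this for the model of \cite{LSR}, without truncation or smoothing, when the chip is narrow. We also find the threshold at which the attractor disappears and the outcome of the test on both sides. The averaged growth rate below is that of \cite{MIS}, and the expansion comes from Nordmark's square root \cite{Nordmark}. The statistical part adapts the Lasota--Yorke inequality \cite{LY} and the coupling of unstable curves \cite{CM}.

Section 2 sets up the model. Section 3 states the theorem and analyses slow growth and impacts, and Sec.~4 constructs a return map. The 0-1 test is treated in Sec.~5 and the entropy in Sec.~6. Section 7 contains the conclusions.

\section{The model}
We measure length in units of the nominal cutting depth $h_0$, and time in units of $1/\omega_0$, where $\omega_0$ is the natural frequency. For a large feed velocity, as assumed in \cite{LSR}, the displacement $x$ and the cutting depth $h$ obey
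\begin{equation}\label{dde}
\ddot x+x=\eps\mathcal N,\qquad \mathcal N=f(h)-1-2d\dot x,\qquad h(t)=1-x(t)+x(t-\tau),
\end{equation}
with $f(h)=\max(h,0)^{3/4}$. The parameter $\eps$ is the static deflection under the nominal thrust force divided by $h_0$, so it is proportional to the chip width. The damping ratio is $\eps d$, and the delay $\tau$ is inversely proportional to the cutting speed. Contact loss ends with an impact: whenever $h$ reaches zero from negative values,
\begin{equation}\label{imp}
\dot x(t^+)=-\beta\dot x(t^-),\qquad \beta=3/4 .
\end{equation}

A \emph{motion} is a continuous, piecewise $C^1$ function on $[-\tau,\infty)$ that obeys these rules for $t>0$ and has finitely many impacts in bounded intervals. Put $z=(x-i\dot x)e^{-it}$. Between impacts
\begin{equation}\label{z}
\dot z=-i\eps\mathcal N e^{-it},
\end{equation}
and an impact lowers the energy $|z|^2$ by $(1-\beta^2)\dot x(t^-)^2$. The \emph{size} of a motion is the supremum of $|z|$ over its initial data.

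For a sampling step $\Delta t$ and a frequency $c_0$, the 0-1 test is
\begin{equation}\label{test}
M(n)=\limsup_{N\to\infty}\frac1N\sum_{j=1}^N\Big|\sum_{l=1}^n h\big((j+l)\Delta t\big)e^{ilc_0}\Big|^2,\qquad
K=\lim_{n\to\infty}\frac{\ln(M(n)+1)}{\ln n}.
\end{equation}
A constant normalization of $h$ does not affect $K$.

We write $\|\cdot\|$ for the H\"older norm of $C^{1,1/4}$ and $\|\cdot\|_*$ for that of $C^{2,3/4}$. Positive constants $c,C$ may change from line to line. Unless stated otherwise they do not depend on $\eps$, and $o(1)$ refers to $\eps\to0$.

\section{Analytical results}
The growth rate of an oscillation of $h$ with amplitude $a$ will be $\eps\sigma(a)$, where
\begin{equation}\label{sigma}
\sigma(a)=-d-\tfrac12 g(a)\sin\tau,\qquad g(a)=\frac1\pi\int_0^{2\pi}f'(1+a\cos t)\sin^2t\,dt .
\end{equation}
The function $g$ is continuous and positive. Since $f'$ is strictly convex on $(0,\infty)$, $g$ increases strictly on $[0,1]$, from $g(0)=3/4$ to $g(1)=6\cdot2^{-1/4}\pi^{-1}\mathrm B(\frac32,\frac54)\approx0.802$.

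The instability lobes lie where $\sin\tau<0$. We call $\tau$ \emph{admissible} if
\[
\tau=(2k+1)\pi+2\psi,\qquad\text{with } k=0,\ 0<\psi<\pi/2,\quad\text{or}\quad k\ge1,\ 0<\psi\le\pi/4 .
\]
For such $\tau$ put $q=\frac12\tan\psi$, $R=1/(2\cos\psi)$, $\zeta=(1+\beta)q$ and
\begin{equation}\label{b}
\xi=\frac{(1-\beta)\zeta^2}{1+\zeta^2},\quad X=\frac12-\frac{\xi}{1+\beta},\quad V=q(1-\xi),\quad
b=\frac{\sqrt{X^2+\beta^{2k+2}V^2}}{R}.
\end{equation}
Then $0<b<1$. This number will be the amplitude left after a burst of impacts. The free oscillation
$\varphi(t)=\frac12\cos t-q\sin t$
has amplitude $R$ and satisfies $\varphi(t)-\varphi(t-\tau)=\cos t$.

\begin{theorem}
Fix $d\ge0$, $R_0>0$ and $\tau$ with $\sin\tau\ne0$. The following hold for all sufficiently small $\eps>0$.

\smallskip\noindent\textbf{Regular motion.} If $\sigma(1)<0$, every motion of size at most $R_0$ tends to $x=0$. If $\tau$ is admissible and $\sigma(b)<0$, every such motion has finitely many impacts and tends to $x=0$ or to a periodic orbit. In both cases $K=0$ for every $\Delta t$ and almost every $c_0$.

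\smallskip\noindent\textbf{Chaotic motion.} Let $\tau$ be admissible and $\sigma(b)>0$. Put
\[
L=\int_b^1\frac{da}{a\sigma(a)},
\]
and let $J\subset(0,1)$ be a compact interval, fixed before $\eps$, on which $\sigma>0$. There is a set $\B$ of histories with these properties.
\begin{enumerate}
\item[(a)] A motion started in $\B$ exists for all time and returns to $\B$ at intervals $(L+o(1))/\eps$, with exactly $k+2$ impacts between returns. Every motion of size at most $R_0$ with infinitely many impacts reaches $\B$. If $\sigma(0)>0$, so does every motion of that size which does not tend to zero.
\item[(b)] All histories $a\varphi+\eta$ with $a\in J$ and $\|\eta\|_*\le\eps$ lead to $\B$. There is one ergodic measure $\nu$ such that, for every such $\eta$ and almost every $a\in J$, the sequence of numbers of oscillations between bursts is generic for $\nu$.
\item[(c)] For these generic motions and all but countably many $\Delta t$, the upper limit in \eqref{test} is a limit. For almost every $c_0$, $M(n)/n$ has a finite positive limit, so $K=1$.
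\item[(d)] The entropy of $\nu$ per unit time is $(1+o(1))\,\eps\ln(1/\eps)/(2L)$. Every motion in $\B$ has a Lyapunov exponent of at least $(1-o(1))\,\eps\ln(1/\eps)/(2L)$.
\end{enumerate}
\end{theorem}

Thus, as $\eps\to0$, the transition takes place at
\begin{equation}\label{thr}
2d=g\big(b(\tau)\big)\,|\sin\tau| .
\end{equation}

We begin with motion between impacts. Call a time $t_0$ \emph{slow} if $z(t_0)\neq0$ and $|z|\le4|z(t_0)|$ on $[t_0-\tau,t_0]$. The \emph{amplitude} at a minimum of $h$ is the value $a=1-h$ there.

\begin{lemma}\label{drift}
Let $x$ follow \eqref{dde}, with \eqref{imp} switched off, after a slow time $t_0$. While $|z|$ stays below a fixed bound, the minima of $h$ after $t_0+2\tau+1$ are $2\pi+O(\eps)$ apart, and their amplitudes satisfy, uniformly,
\begin{equation}\label{growth}
a_{j+1}=a_j\big(1+2\pi\eps\sigma(a_j)+o(\eps)\big).
\end{equation}
\end{lemma}
\begin{proof}
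Since $|f(h)-1|\le|h-1|$, we have $|\dot z(t)|\le C\eps(|z(t)|+|z(t-\tau)|)$. Proceeding by delay intervals, all later times are slow and $|\dot z|\le C\eps|z|$. Given a time $t_*$, put $A=(1-e^{-i\tau})z(t_*)$. For $t>t_0+\tau$ at bounded distance from $t_*$,
\[
1-h=\Re(Ae^{it})+O(\eps|A|),
\]
together with two derivatives. This gives the spacing of the minima.

Integration by parts shows that the mean of $f(1-\Re(Ae^{it}))e^{-it}$ is $-g(|A|)A/2$. As $f$ is H\"older, and Lipschitz near $1$, Eq.~\eqref{z} yields
\[
z(t+2\pi)-z(t)=2\pi\eps(\Gamma+o(1))z(t_*),\qquad \Gamma=-d+\tfrac i2(1-e^{-i\tau})g(|A|).
\]
Using this at $t$ and at $t-\tau$ gives $h(t)-h(t+2\pi)=2\pi\eps\Re(\Gamma Ae^{it})+o(\eps|A|)$. At the minimum points of both $h$ and $h(\cdot+2\pi)$ we have $Ae^{it}=(1+O(\eps))|A|$. Since $\Re\Gamma=\sigma(|A|)$, comparing the two minima proves \eqref{growth}.
\end{proof}

Next we show that arbitrary transients end in this regime.

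\begin{lemma}\label{capture}
A motion of size at most $R_0$ either tends to zero, or has a slow time with $|z|\le R_0+1$ that is followed by an impact-free interval of length $2\tau+20$.
\end{lemma}
\begin{proof}
Let $m(t)=\sup_{[t-\tau,t]}|z|$. If $m(t)<1/4$, there is no impact during the next $2\tau+20$ time units. Either $t$ is slow, or $m(t+\tau)\le m(t)/2$ and we repeat the argument. So assume that $m\ge1/4$ always.

Cut time into windows of length $\Lambda$, a multiple of $2\pi$ larger than $3\tau+20$. Let $E_j$ be the energy at the start of window $j\ge0$, and let $\Delta_j$ be the energy lost in its impacts. Call window $j\ge1$ \emph{quiet} if $\Delta_{j-1}+\Delta_j<\iota$, where $\iota$ is a small constant. We argue as long as $|z|\le R_0+1$.

Consider a quiet window and its predecessor, which we let start at $t=0$. In this paragraph and the next, $o(1)$ refers to $\iota,\eps\to0$. We have $|z|=r+o(1)$ with $r\ge1/5$. Write $x-i\dot x=|z|e^{i\vartheta}$, so that $\dot\vartheta=1+o(1)$ between impacts. At an impact $\dot x=o(1)$ and $x=\pm r+o(1)$. After time $\tau$, the relation $x(t-\tau)=x(t)-1$ excludes the minus sign. Impacts then occur in an arc of length $o(1)$ around $\vartheta=0$, and they leave $\vartheta$ in that arc. A prolonged stay in the arc requires impacts $o(1)$ apart, hence $x(t-\tau)=r-1+o(1)$ throughout. After time $2\tau$ the delayed point is then outside the arc and rotates at speed $1+o(1)$, so the stay lasts only $o(1)$. Therefore $z$ is constant up to $o(1)$ after time $2\tau$.

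If $\sin\tau<0$, an impact in the quiet window would have $\dot h(t^-)=r\sin\tau+o(1)<0$, which is impossible. The window is then impact-free, its start is slow, and we are done. If $\sin\tau>0$, the force changes the energy in the quiet window by $2\eps\Lambda r^2\big(\sigma(r|1-e^{-i\tau}|)+o(1)\big)\le-c\eps$.

Now fix $\iota$ and take $\eps$ small. In any window the force adds at most $C\eps$. Thus, unless the lemma holds, every window $j\geq1$ satisfies
\[
E_{j+1}+\tfrac12\Delta_j\le E_j+\tfrac12\Delta_{j-1}-c\eps .
\]
As $E_1+\Delta_0\le R_0^2+C\eps$, this preserves the bound $|z|\le R_0+1$ and eventually makes the energy negative, a contradiction.
\end{proof}

In the second case of Lemma~\ref{capture}, the first minimum covered by Lemma~\ref{drift} has $a\le1$, since otherwise an impact would follow it. Equation \eqref{growth} then governs the motion until a minimum has $a>1$. If $\sigma(1)<0$, then $\sigma<0$ on $[0,1]$ and the motion tends to zero. This proves the first assertion of the theorem.

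From now on $\tau$ is admissible. The burst that follows a minimum with $a>1$ can be computed exactly for $\eps=0$.

\begin{lemma}\label{burst}
Let $\eps=0$ and start from the history $(1+s^2)\varphi$ with $s\ge0$ small. For $s=0$, impose an impact at $t=0$. Then there are exactly $k+2$ impacts, all before time $\tau$. For $s=0$ the zeros of $h$ on $[0,\infty)$ have nonzero one-sided slopes, and $h\ge c$ on $[\tau,\infty)$. The final amplitude of $h$ is $b+b_1s+O(s^2)$ with $b_1>0$.
\end{lemma}
\begin{proof}
The first impact is at $t_1$ with $\tan t_1=p:=s\sqrt{2+s^2}$. There $x=\frac12-qp$ and $\dot x(t_1^-)=-(q+p/2)$, and the delayed velocity is $-q+p/2$. Hence $\dot h(t_1^+)=-\zeta_p$, where $\zeta_p=\zeta-(1-\beta)p/2>0$, and contact is not regained. Before time $\tau$ we have $\ddot h+h=1$ between impacts. The second impact is therefore at $t_2=t_1+t_f$, where $t_f=2\arctan\zeta_p<\pi$, and $\dot h(t_2^-)=\zeta_p$. Just before it, $(x,\dot x)=(X_p,-V_p)$ with
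\[
X_p=(\tfrac12-qp)\cos t_f+\beta(q+\tfrac p2)\sin t_f,\qquad
V_p=(\tfrac12-qp)\sin t_f-\beta(q+\tfrac p2)\cos t_f .
\]
At $p=0$ these equal $X$ and $V$ of \eqref{b}, and $dt_f/dp=-(1-\beta-\xi)$. Therefore, at $p=0$,
\begin{equation}\label{dV}
-2\frac{dV_p}{dp}=2q\sin t_f+\beta\cos t_f+2X(1-\beta-\xi)=1+\frac{13\xi+8\xi^2}{7}.
\end{equation}

Take $p=0$. The delayed velocity at $t_2$ is $\zeta-V=q(\beta+\xi)$, which exceeds $\beta V$. Put $v_j=\beta(-\beta)^jV$. If the velocity after an impact at $t_2+2\pi j$ is $v_j$, then $h$ restarts with slope $p_j=\zeta-V-v_j\in(0,\zeta)$. As long as $t<\tau$, contact is lost after the time $2\pi-2\arctan p_j$ and regained after the time $2\pi$, with velocity $v_j$. So the impacts after $t_1$ are at $t_2+2\pi j$, $0\le j\le k$. For $j=k$ the next loss of contact would come after $2\pi(k+1)>\tau$, because $2\arctan p_k<t_2$. The same pattern holds for small $p$.

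It remains to exclude contact loss for $t\ge\tau$. Let $x_j(t)=X\cos(t-t_2)+v_j\sin(t-t_2)$. On $[0,t_2]$ we have $x=x_0+(1+\beta)V\sin(t_2-t)\ge x_0$. Hence for $t\ge\tau$ there is $j\le k$ with $h(t)\ge1-x_k(t)+x_j(t-\tau)$. The amplitude of $x_k(t)-x_j(t-\tau)$ is below $1$ exactly when
\begin{equation}\label{clear}
(2X+2qv)^2+(v_k+v_j)^2<1+4q^2,\qquad v=v_k-v_j .
\end{equation}
We have $5/7<2X<1$ and $V<q$, which settles $j=k$. If $j<k$, then $q\le1/2$, and there are two cases.
\begin{itemize}
\item If $v\le0$, then $|2qv|\le3/4$. The two squares are below $1$ and $4q^2$ respectively.
\item If $v>0$, then $j$ is odd, $v\le(\beta^2+\beta^3)V<V$, and $|v_k+v_j|\le\frac98V-v$. After inserting the last bound, convexity in $v$ leaves only $v=0$, which is clear, and $v=V$. Now $\xi\ge\frac{49}{113}q^2$ gives $2X\le1-\frac25q^2$. So for $v=V$ the left side is at most $(1+\frac85q^2)^2+q^2/64\le1+3.86q^2$.
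\end{itemize}
This proves \eqref{clear}.

The final energy is $(1+p^2)R^2-(1-\beta^2)(q+p/2)^2-(1-\beta^{2k+2})V_p^2$. At $p=0$ it equals $b^2R^2$, and by \eqref{dV} its derivative is
\[
q\Big[(1-\beta^{2k+2})(1-\xi)\Big(1+\frac{13\xi+8\xi^2}{7}\Big)-(1-\beta^2)\Big].
\]
This is positive, since $(1-\xi)(1+13\xi/7)>1$ for $0<\xi<1/4$.
\end{proof}

\section{The return map}
Because $f'$ is unbounded, the dependence on the history needs care. Put $\gamma=1/20$. Call a map $Q$ on a subset of a normed space \emph{tame} if there are linear maps $DQ(\lambda)$ such that $Q$ and $DQ$ are bounded, $DQ$ is $\gamma$-H\"older, and
\[
|Q(\tilde\lambda)-Q(\lambda)-DQ(\lambda)(\tilde\lambda-\lambda)|\le C|\tilde\lambda-\lambda|^{1+\gamma},
\]
all uniformly in $\eps$. Tame maps are Lipschitz, and their products and compositions are tame. If a tame scalar function has $|\partial_tQ(t,\lambda)|\ge c$ for $t$ in a fixed interval, its zero $t(\lambda)$ is Lipschitz, and the displayed expansion shows that it is tame.

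\begin{lemma}\label{stage}
Let the history be uniformly bounded and Lipschitz in time. Let it depend tamely on $\lambda$ as an element of $L^{20}$, and let $x(0)$ and $\dot x(0^+)$ be tame. Suppose that on a fixed time interval the solutions of \eqref{dde} satisfy
\begin{equation}\label{sub}
\operatorname{meas}\{t:|h(t)|<r\}\le C\sqrt r\qquad(r>0).
\end{equation}
Then the solution is unique and equals $x^0+\eps w_\lambda$, where $x^0$ is the free oscillation with the same initial position and velocity. The functions $w_\lambda$ are bounded in $C^{2,3/4}$, and $(\lambda,t)\mapsto w_\lambda(t+\cdot)$ is tame into $C^{1,1/4}$ on subintervals. One may include $\eps$ among the parameters.
\end{lemma}
\begin{proof}
Solutions exist by Peano's theorem, and $w(t)=\int_0^t\sin(t-t')\mathcal N(t')\,dt'$. This is bounded in $C^{2,3/4}$ because $h$ is Lipschitz. For nonzero numbers $h,\tilde h$, homogeneity of $f$ gives
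\begin{align*}
|f(\tilde h)-f(h)-f'(h)(\tilde h-h)|&\le C|h|^{-3/10}|\tilde h-h|^{1+\gamma},\\
|f'(\tilde h)-f'(h)|&\le C\big(|h|^{-3/10}+|\tilde h|^{-3/10}\big)|\tilde h-h|^{\gamma}.
\end{align*}
By \eqref{sub}, $|h|^{-3/10}$ is bounded in $L^p$ for every $p<5/3$. Since $\frac35+\frac{1+\gamma}{20}<\frac23$, H\"older's inequality shows that $h\mapsto f(h)$ is tame from $L^{20}$ to $L^{3/2}$ on these functions.

Thus $w=\mathcal G(\lambda,\eps w)$ in $W^{2,3/2}$, with $\mathcal G$ tame on the pairs arising from solutions. For small $\eps$ this gives uniqueness and Lipschitz dependence. It then gives tameness, with $Dw=(I-\eps D_2\mathcal G)^{-1}D_1\mathcal G$.

Finally we treat the time shift. Since $W^{2,3/2}\subset C^{1,1/3}$, shifting $Dw$ by $r$ changes it by $O(|r|^{1/12})$ as an operator into $C^{1,1/4}$. By the $C^{2,3/4}$ bound and interpolation, $\dot w_\lambda(t+\cdot)\in C^{1,1/4}$ is H\"older with exponent $1/2$ in $t$ and $1/3$ in $\lambda$. All three exponents exceed $\gamma$.
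\end{proof}

For a history $\chi$ put $\ell_1\chi=\chi(0)-\chi(-\tau)$ and $\ell_2\chi=\dot\chi(0)-\dot\chi(-\tau)$. The projection
\[
\Pi\chi=\chi-(\ell_1\chi)\varphi+(\ell_2\chi)\dot\varphi
\]
annihilates free oscillations. Consider a minimum of $h$ such that the last delay interval is free of impacts and $|z|\le3R$ on the last two. The history there is $a\varphi+\eps y$, where $a$ is the amplitude and $y=\Pi w$. Hence, for a constant $Y\ge1$, $y$ lies in the closed convex set
\[
\Y=\{y:\ \ell_1y=\ell_2y=0,\ \|y\|_*\le Y\}\subset C^{1,1/4}[-\tau,0].
\]
We use $(a,y)$ as coordinates, with $a$ in a fixed compact subinterval of $(0,2]$.

For $k+1\le j\le2k+2$, let $P_j$ advance the history by $j$ minima with \eqref{imp} switched off. For $a=1+s^2$ with $s$ small, let $B$ advance it through the burst to the \emph{landing minimum}. This is the continuation of a fixed minimum after time $4\tau+2$ in Lemma~\ref{burst}, so Lemma~\ref{drift} applies from there on.

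\begin{lemma}\label{forms}
There are tame maps $Q_1,\dots,Q_4$ such that
\[
P_j(a,y)=\big(a+\eps Q_1(a,y),\,Q_2(a,\eps y)\big),\qquad B(s,y)=\big(Q_3(s,\eps y),\,Q_4(s,\eps y)\big).
\]
Moreover $Q_3\to b$ and $\partial_sQ_3\to b_1$ uniformly as $s,\eps\to0$. The durations of these steps, and the functions $h$ during them, depend in a Lipschitz way on the data. For $P_j$ it suffices that $\|y\|_*\le Y$.
\end{lemma}
\begin{proof}
Write $\eta=\eps y$. During $P_j$ we have $h=1-a\cos t+O(\eps)$ together with two derivatives. So $h$ is uniformly convex where it is small, \eqref{sub} holds, and Lemma~\ref{stage} applies with $\lambda=(a,\eta)$. Write $x^0=a^0\varphi(\cdot-T_0)$, with $T_0$ near $2\pi j>\tau$, and $w_T=w(T+\cdot)$. The final time $T$ solves $a^0\sin(T-T_0)=\eps\ell_2w_T$, so it is tame. The new coordinates are
\begin{equation}\label{new}
a'=\sqrt{(a^0)^2-(\eps\ell_2w_T)^2}+\eps\ell_1w_T,\qquad y'=\Pi w_T .
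\end{equation}
Here $a^0$ is analytic in $(a,\eta(0),\dot\eta(0))$ and equals $a$ when $\eta=0$. This gives the form of $P_j$.

For $B$ use $\lambda=(s,\eta,\eps)$ as independent small parameters, with $\|\eta\|_*$ small and $\ell_1\eta=\ell_2\eta=0$. Until the first impact, $x$ solves the linear equation $\ddot x+2\eps d\dot x+x=-\eps$. Continue this solution over $[0,1]$. Then $h(0)=-s^2$, $\dot h(0)=0$ and $\ddot h\ge c$. The impact time solves $\Sigma(t,\lambda)=s$, where
\[
\Sigma=\sqrt{h(t)-h(0)}=t\sqrt{m},\qquad m=\int_0^1(1-r)\ddot h(rt)\,dr\ge c .
\]
The derivatives
\[
\partial_t\Sigma=\frac1{2\sqrt m}\int_0^1\ddot h(rt)\,dr\ge c,\qquad
D_\lambda\Sigma=\frac1{2\sqrt m}\int_0^1D_\lambda\dot h(rt)\,dr
\]
are bounded and $\gamma$-H\"older up to $t=0$; for $\ddot h$ this follows by interpolation. The domain is convex, so $\Sigma$ is tame, and so is $t_1$.

By Lemma~\ref{burst} and continuity, every later impact is a simple zero of $h$ for the impact-free continuation from the preceding impact, and there are no others. All these continuations satisfy \eqref{sub}. We apply Lemma~\ref{stage} to them in turn. The history at each impact consists of tame pieces joined continuously at tame times. It is tame in $L^{20}$: moving a junction by $r$ changes the derivative with respect to $\lambda$ by $O(1)$, and the remainder by $O(r)$, on a set of length $O(r)$.

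Thus the state after the last impact is tame, and \eqref{new} applies at the landing minimum. At $\lambda=0$, Lemma~\ref{burst} gives $a^0=b$ and $\partial_sa^0=b_1$. The stated limits follow from continuity of $a^0$ and its derivative.
\end{proof}

We now compare two orbits under the same sequence of maps $P_j$, possibly preceded by $B$. The prefix $\delta$ denotes their difference. Let $\alpha_i=|\delta a_i|$ and $\upsilon_i=\|\delta y_i\|$ after $i$ maps, with $\alpha_0=|\delta s|$ if the first map is $B$. Lemma~\ref{forms} gives
\[
\alpha_i\le C(\alpha_{i+1}+\eps\upsilon_i),\qquad \alpha_{i+1}+\upsilon_{i+1}\le C(\alpha_i+\eps\upsilon_i).
\]
Put $C_1=2C(C+1)$ and $r_i=(C_1\eps)^i\upsilon_0$. If $\upsilon_i\le C_1\alpha_i+r_i$, the first inequality gives $\alpha_i+\eps\upsilon_i\le2C\alpha_{i+1}+2(C+1)\eps r_i$. By induction,
\begin{equation}\label{cone}
\upsilon_i\le C_1\alpha_i+r_i,\qquad\text{and}\qquad |\delta a_{i+1}-\delta a_i|\le C\eps(\alpha_i+r_i)\quad\text{for each step }P_j .
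\end{equation}
Over $O(1/\eps)$ steps, Gronwall's inequality in both directions yields
\begin{equation}\label{gron}
\alpha_i\le C(\alpha_l+\eps\upsilon_0)\qquad\text{for all } i,l .
\end{equation}

\begin{proof}[Proof of convergence when $\sigma(b)<0$]
We start from Lemma~\ref{capture}. If a minimum with $a>1$ occurs, one burst resets the amplitude to $b+o(1)$. Once the amplitude is at most $b+o(1)$, the motion tends to zero by \eqref{growth}.

Otherwise we have an orbit of $P_{k+1}$ with $b\le a\le1$. Apply \eqref{cone} to this orbit and its shift by one step. If $\alpha_i\le r_i$ for all $i$, the increments are summable. If $\alpha_i>r_i$ once, this inequality persists and $\delta a_i$ keeps its sign. Then $a_i$ is eventually monotone, and the increments are again summable. So $(a_i,y_i)$ converges to a fixed point, which is a periodic orbit.
\end{proof}

Now let $\sigma(b)>0$ and $\kappa=2\pi\sigma(1)$. Define
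\[
\B=\{a\varphi+\eps y:\ a=1+\kappa\eps u^2,\ 0<u\le2,\ y\in\Y\}.
\]
After the landing minimum the amplitude grows by \eqref{growth}. It first exceeds $1$ after $n=(L+o(1))/(2\pi\eps)$ oscillations, and it does so by at most $(\kappa+o(1))\eps$. This defines the return map $F:\B\to\B$, $(u,y)\mapsto(u',y')$. We call $n$ the \emph{symbol} of $(u,y)$. We write $a'$ for the amplitude at the return and $a^-\le1$ for the one before it.

Together with Lemmas \ref{drift} and \ref{capture}, this proves (a) and the first sentence of (b).

A \emph{standard curve} is a graph $u\mapsto y(u)$ in $\B$, over an interval, whose slope $\omega=dy/du$ has norm at most $1$ and $\gamma$-H\"older constant at most $1$. Put $I_0=[1/4,3/4]$ and $D=|\delta u|+\|\delta y\|$.

\begin{lemma}\label{ret}
There are at most $C\eps^{-1/2}$ symbols, and the following hold with $\theta=C\sqrt\eps$.
\begin{enumerate}
\item[(i)] Two points with the same symbol satisfy
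\[
|\delta u|+\|\delta y'\|\le\tfrac\theta4\big(|\delta u'|+\|\delta y\|\big),\qquad
|\delta a'|+|\delta a^-|\le C\eps\big(|\delta u'|+\eps\|\delta y\|\big).
\]
\item[(ii)] The symbols cut a standard curve into intervals, called branches, and $F$ maps each onto a standard curve. On a branch, $da'/du$ and $da^-/du$ are at least $c\sqrt\eps$, and
\begin{equation}\label{jac}
du/du'=\sqrt\eps\,u'G\le\theta,\qquad c\le G\le C .
\end{equation}
All but at most two branches are \emph{full}: their length is at least $c\sqrt\eps$ and their image covers $I_0$.
\item[(iii)] Two points with the same symbol, on possibly different standard curves, satisfy
\[
|\delta\ln G|\le C(D^\gamma+\|\delta\omega\|),\qquad \|\delta\omega'\|\le C\eps\big(D^\gamma+\|\delta\omega\|+|\delta u'|\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $F$ as $B$, followed by iterates of $P_{k+1}$, followed by one $P_j$ with $k+2\le j\le2k+2$. Let $m$ be the total number of maps. Replacing the last one by $P_{j-1}$ produces $a^-$. We have $\alpha_0=\sqrt{\kappa\eps}|\delta u|$ and $\alpha_m\le4\kappa\eps|\delta u'|$. By \eqref{cone}, $\upsilon_m+|\delta a^-|\le C(\alpha_m+r_{m-1})$. These facts and \eqref{gron} give (i). By \eqref{gron}, the amplitudes after a given number of oscillations vary by at most $C\sqrt\eps$ over $\B$. Each oscillation adds at least $c\eps$, which bounds the number of symbols.

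On a standard curve $\|d(\eps y)/ds\|\le C\sqrt\eps$. Hence after $B$ we have $da_1/ds=b_1+o(1)$, and the slope $\hat\omega_1=dy_1/da_1$ is bounded. For the later steps,
\[
\frac{da_{i+1}}{da_i}=1+\eps DQ_1\cdot(1,\hat\omega_i),\qquad
\hat\omega_{i+1}=\frac{DQ_2\cdot(1,\eps\hat\omega_i)}{1+\eps DQ_1\cdot(1,\hat\omega_i)} .
\]
So the slopes stay bounded, and $c\le da_i/ds\le C$ throughout. This gives \eqref{jac} and the two lower bounds in (ii).

For two points put $\Xi=D^\gamma+\|\delta\omega\|$. Their orbits stay within $CD$ of each other, by \eqref{cone} and \eqref{gron}. The values of $da_1/ds$ and $\hat\omega_1$ differ by at most $C\Xi$, and $\|\delta\hat\omega_{i+1}\|\le C\Xi+C\eps\|\delta\hat\omega_i\|$. Hence all slopes differ by at most $C\Xi$, and each of the $O(1/\eps)$ factors $da_{i+1}/da_i$ differs by at most $C\eps\Xi$. Since $\omega'=2\kappa\eps u'\hat\omega_m$, (iii) follows. On a single branch $\Xi\le C|\delta u'|^\gamma$, so the image is a standard curve.

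Finally, let $A_n(u)$ be the $n$th amplitude after landing, with \eqref{imp} switched off. For $n$ in the range of symbols, $A_n$ increases in $u$ at a rate comparable to $\sqrt\eps$, and $A_n-A_{n-1}=(\kappa+o(1))\eps$. The branches $\{A_{n-1}\le1<A_n\}$ are therefore intervals. On all but the two outermost, $A_n$ runs from $1$ to $1+(\kappa+o(1))\eps$, so they are full.
\end{proof}

For two orbits of $F$ with the same first $m$ symbols, (i) gives
\begin{equation}\label{hyp}
D_j\le\theta\max(D_{j-1},D_{j+1})\quad(0<j<m),\qquad\text{hence}\qquad D_j\le C\theta^{\min(j,m-j)}.
\end{equation}

\section{Application of 0-1 test}
The regular case is close to the quasiperiodic case of \cite{GM09}. On late time windows of any fixed length, $h$ approaches translates of a constant or periodic $C^2$ function. Let $\Omega$ be its frequency and $\hat h_l=O(l^{-2})$ its Fourier coefficients. For every $n$,
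\[
\sqrt{M(n)}\le\sum_l\frac{2|\hat h_l|}{|1-e^{i(c_0+l\Omega\Delta t)}|}.
\]
The $3/4$ power of the right side is integrable in $c_0$, because $\sum|\hat h_l|^{3/4}<\infty$. So $M(n)$ is bounded and $K=0$ for almost every $c_0$.

In the chaotic case we first need the statistics of the \emph{itinerary}, the sequence of symbols along an orbit. Let $S$ be the shift and $[\bn]$ the cylinder of a word $\bn$. A sequence is \emph{generic} for a measure if its words occur with the frequencies given by that measure.

\begin{lemma}\label{srb}
There is an ergodic $S$-invariant probability $\nu$ such that almost every point of every standard curve has a $\nu$-generic itinerary. Words of length $m$ satisfy $\nu[\bn]\le C\theta^m$.
\end{lemma}
\begin{proof}
For a standard curve $W$ over an interval $I$, let $\mu_W$ be the image of $du$ under the itinerary map.

\emph{Step 1: densities.} On the image of the piece of $W$ with initial word $\bn$ of length $m$, put $\rho_\bn=du_0/du_m$. Let
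\[
Z_m=\sum_\bn\big(\sup\rho_\bn+[\rho_\bn]_\gamma\big),
\]
where $[\cdot]_\gamma$ is the H\"older seminorm. By Lemma~\ref{ret}, the function \eqref{jac} has supremum and H\"older seminorm at most $C\sqrt\eps$. A branch $I'$ of a curve carrying a density $\rho$ therefore contributes at most $C\sqrt\eps\,(\sup_{I'}\rho+\theta^\gamma[\rho]_\gamma)$ to $Z_{m+1}$. For a full branch,
\[
\sqrt\eps\,\sup_{I'}\rho\le C\int_{I'}\rho+C\sqrt\eps\,\theta^\gamma[\rho]_\gamma .
\]
There are at most $C\eps^{-1/2}$ branches, and at most two are not full. Summing gives $Z_{m+1}\le C|I|+C\theta^\gamma Z_m$, and so
\begin{equation}\label{Z}
Z_m\le C|I|+2^{-m}.
\end{equation}
On $I_0$, the new density from a full branch is at least $c\sqrt\eps\inf_{I'}\rho$. The same summation gives, for large $m$,
\begin{equation}\label{low}
\sum_{\bn}\inf_{I_0}\rho_\bn\ \ge\ c|I|-C\theta^\gamma Z_{m-1}\ \ge\ \tfrac12c|I| ,
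\end{equation}
where the sum runs over words whose last branch is full.

\emph{Step 2: a common component.} We construct a measure $\mu_0$ of mass at least $c$ such that $\mu_W\ge\mu_0$ for all standard curves $W$ over $I_0$. Let $W_0$ be the curve $y=0$ over $I_0$. Call a point of $W_0$ \emph{good} if $u_0\in[3/8,5/8]$ and its returns have the margins
\[
\min(a_j-1,\,1-a_j^-)\ge\eps\theta^{j/2}\qquad(j\ge1).
\]
By Lemma~\ref{ret}(ii), the $j$th condition removes a set of $u_{j-1}$ of length at most $C\sqrt\eps\,\theta^{j/2}$ from each branch. By \eqref{Z} it removes measure at most $C\theta^{j/2}$ from $W_0$. So the good points have measure at least $1/8$.

Fix a good point and $m\ge1$. If $W$ is the graph of $y(u)$, let $W_t$ be the graph of $ty(u)$, $0\le t\le1$. Suppose that $W_t$ contains a point with the same first $m$ symbols and the same $u_m$. Lemma~\ref{ret}(i) gives $D_m\le\theta D_{m-1}$, so \eqref{hyp} gives $D_j\le C\theta^j$ for all $j\le m$. Hence
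\[
|\delta u_0|\le C\theta,\qquad |\delta a_j|+|\delta a_j^-|\le C\eps\theta^j .
\]
The new point thus keeps half of each margin and stays away from the ends of $I_0$. The set of such $t$ is closed by continuity. It is open because $u_m$ is strictly increasing along $W_t$. So it contains $t=1$.

For the matched pair, Lemma~\ref{ret}(iii) gives $\|\delta\omega_j\|+|\delta\ln G_j|\le C\theta^{\gamma j}$. Also $u_j\ge c\theta^{j/4}$, so $|\delta\ln u_j|\le C\theta^{3j/4}$. By \eqref{jac}, the two values of $\rho_\bn(u_m)$ are comparable, uniformly in $m$. Integrating over $u_m$ shows that $\mu_W[\bn]$ is at least $c$ times the measure of the good points with word $\bn$. We take for $\mu_0$ the image of $c\,du$ on the good set.

Combined with \eqref{low}, this shows that every standard curve satisfies
\begin{equation}\label{doeblin}
S^m_*\mu_W\ge c|I|\,\mu_0\qquad\text{for all large } m.
\end{equation}

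\emph{Step 3: a zero-one law.} Let $E=S^{-1}E$ be a Borel set with $\mu_0(E)>0$. By \eqref{doeblin}, itineraries in $E$ occupy a fixed positive fraction of every subinterval of every standard curve. By Lebesgue's density theorem they have full measure on every standard curve. In particular $E$ has full $\mu_0$-measure.

Let $\bar\nu$ be a limit point of the Ces\`aro averages of $S^m_*\mu_{W_0}/|I_0|$. It is invariant and dominates $c\mu_0$. By \eqref{jac} and \eqref{Z}, it gives words of length $m$ mass at most $C\theta^m$. Almost every sequence for $\bar\nu$, hence for $\mu_0$, is generic for some ergodic measure. That measure is an invariant function of the sequence, so by the zero-one law it equals one fixed $\nu$ almost everywhere for $\mu_0$. The set $E$ of $\nu$-generic sequences therefore has full measure on all standard curves. Finally $\bar\nu|_E=\bar\nu(E)\nu$ with $\bar\nu(E)\ge c$, which gives the bound on cylinders.
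\end{proof}

The proof of Lemma~\ref{ret}, without the map $B$, also applies to the line $\{a\varphi+\eta:a\in J\}$. It cuts the line into finitely many intervals and carries their interiors diffeomorphically onto standard curves. This completes (b).

Gottwald and Melbourne \cite{GM09} showed that $K=1$ follows from positivity of the power spectrum. We prove positivity from a one-sided estimate, which requires no decay of correlations for the sampled signal.

\begin{proof}[Proof of (c)]
Here $\eps$ is fixed and constants may depend on it.

\emph{Step 1: a stationary model.} For a fixed symbol, the return time $T$ and the profile $h(\min(t,T))$ are Lipschitz functions of $(u,y)$. By \eqref{hyp}, they are determined up to $C\theta^m$ by the symbols at places $-m,\dots,m$. Choose an orbit segment for every word that is realized in $\B$. To a two-sided sequence $\bn$, assign the return time and profile at the centre of its longest realized central word, or their limits if all central words are realized. This defines H\"older functions on the full shift.

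Joining the profiles gives a signal $h_\bn(t)$, $t\in\mathbb R$. Extend $\nu$ to two-sided sequences. On its support, $h_\bn$ is a locally uniform limit of true signals. It is therefore Lipschitz in $t$ and, on bounded time intervals, H\"older in $\bn$.

Let $\Phi_t$ be the suspension flow with roof $T$, and let $\mathsf m$ be its ergodic probability induced by $\nu$. The observable $H(\bn,t)=h_\bn(t)$ is bounded and continuous outside a null set. The flow has countably many eigenvalues, so $\Phi_{\Delta t}$ is ergodic for all but countably many $\Delta t$. Fix such a step.

Take a motion with generic itinerary, and extend the itinerary arbitrarily to the left. The $j$th return time and profile differ from those of the model by $O(\theta^j)$. After a constant time shift, therefore, $h(t)-h_\bn(t)\to0$. The corresponding orbit is generic for the flow. Any limit $\mathsf m'$ of its sampled empirical measures is $\Phi_{\Delta t}$-invariant, and its average over $\Phi_t$, $0\le t\le\Delta t$, is $\mathsf m$. Ergodic measures are extremal, so $\mathsf m'=\mathsf m$. With $UH=H\circ\Phi_{\Delta t}$ we conclude that the limit in \eqref{test} exists and
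\[
M(n)=\Big\|\sum_{l=1}^ne^{ilc_0}U^lH\Big\|^2_{L^2(\mathsf m)} .
\]
Thus $M(n)/n$ is a Fej\'er mean of the spectral measure of $H$. It converges almost everywhere to the density, with respect to $dc_0/2\pi$, of the absolutely continuous part of that measure \cite[Ch.~III]{Zygmund}. It remains to show that this density is positive almost everywhere.

\emph{Step 2: dependence on the future.} Sinai's lemma \cite[Lemma 1.6]{Bowen} provides a H\"older function $\chi$ such that $T+\chi\circ S-\chi$ depends only on $(n_j)_{j\ge0}$. Averaging over sufficiently many shifts makes this new roof positive. It describes the same flow, with the time origin moved by $\chi$.

In this description, let $\mathcal H$ be the space of $L^2$ functions of $(n_j)_{j\ge0}$ and the height. It is invariant under composition with $\Phi_t$ for $t\ge0$. Two points with the same future and height reach the roof at the same times, and their signals converge exponentially. Hence
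\begin{equation}\label{fut}
\operatorname{dist}(H,U^{-l}\mathcal H)=\operatorname{dist}(U^lH,\mathcal H)\le Ce^{-cl}\qquad(l\ge0).
\end{equation}
We use the Wold decomposition. Put $\mathcal W=\mathcal H\ominus U\mathcal H$. The spaces $U^l\mathcal W$, $l\in\mathbb Z$, are orthogonal, and their sum reduces $U$. Write the projection of $H$ onto this sum as $\sum_lU^lH_l$ with $H_l\in\mathcal W$. The spectral density is then at least $\|\sum_lH_le^{ilc_0}\|_{L^2}^2$. By \eqref{fut}, $H_l$ decays exponentially as $l\to-\infty$.

If some $H_{l_0}\ne0$, then $\sum_l\langle H_l,H_{l_0}\rangle\lambda^l$ is a nonzero holomorphic function on an annulus $r<|\lambda|<1$. It is the sum of a function in the Hardy class $H^2$ and a function holomorphic across the unit circle. By the Luzin--Privalov uniqueness theorem \cite{Koosis}, its nontangential boundary values cannot vanish on a set of positive measure. The density is then positive almost everywhere.

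\emph{Step 3: not all $H_l$ vanish.} If they did, the projection of $H$ onto $U^l\mathcal H$ would not depend on $l$, and by \eqref{fut} it would equal $H$. Then $H\circ\Phi_t\in\mathcal H$ for all real $t$. By Fubini's theorem, the future symbols would almost surely determine the whole signal up to a bounded time shift.

But the signal determines the symbols. Bursts are the clusters of excursions of $h$ below a fixed negative level, and their shape is close to that in Lemma~\ref{burst}. The symbol is the number of upward crossings of $h=1$ between the landing minimum and the next burst. These crossings are uniformly transversal, so the rule also applies to the limits $h_\bn$. The future would therefore leave a bounded number of possible pasts, and $\nu$ would have zero entropy. This contradicts $\nu[\bn]\le C\theta^m$.
\end{proof}

Linear growth of $M(n)$ also gives the value $1$ for the correlation version of the test used in \cite{LSR}; see \cite{GM09}.

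\section{Entropy and Lyapunov exponent}
We finish with (d). By Lemma~\ref{srb}, the entropy of $\nu$ per return is at least $\ln(1/\theta)$. It is at most the logarithm of the number of symbols. Hence it equals
\[
\tfrac12\ln(1/\eps)+O(1).
\]
The entropy per unit time is this number divided by the mean return time \cite{Abramov}, which is $(L+o(1))/\eps$.

Next take any point of $\B$ and perturb its amplitude with $y$ fixed. The perturbation stays tangent to standard curves. By \eqref{jac}, each return multiplies its amplitude component by
\[
\frac{da'}{da}=\frac{u'}{u}\,\frac{du'}{du}=\frac{1}{\sqrt\eps\,uG}\ge\frac{c}{\sqrt\eps}.
\]
If the orbit meets an endpoint of a branch we use derivatives from the left. These exist because the branches are closed on the right and $u'$ increases on them. Dividing the logarithm of this factor by the return time gives the stated lower bound for the exponential growth rate. The theorem is proved.

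\section{Conclusions and last remarks}
For narrow chips, the transition seen numerically in \cite{LSR} is a property of the delay equation itself, and the 0-1 test identifies it correctly. If $0<d<3/8$, the motion is chaotic at the centre $\psi=\pi/4$ of each given lobe and steady near its high-speed end. Every motion in $\B$ is unstable, so the chaotic range contains no windows of stable periodic chatter with impacts.

The threshold \eqref{thr} lies strictly between two known ones. Steady cutting loses stability at $\sigma(0)=0$. The usual estimate of the bistable region \cite{DWS,MIS} ends where the unstable cycle loses contact, at $\sigma(1)=0$. With impacts, steady cutting and chaos coexist for $\sigma(0)<0<\sigma(b)$. For $\sigma(b)<0<\sigma(1)$, a growing vibration is extinguished by a single burst.

The result has limits. We give no numerical bound on $\eps$, and the parameters simulated in \cite{LSR} correspond to $\eps\approx1.8$, which our estimates do not cover. The proof of chaos uses the impact law \eqref{imp}. Transients in which impacts accumulate are excluded by our definition of a motion; they do not arise from $\B$ or from the histories in (b). On the low-speed halves of the higher lobes a burst can contain further impacts, and that case remains open.

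\begin{thebibliography}{99}\small
\bibitem{Stepan} G. St\'ep\'an, Modelling nonlinear regenerative effects in metal cutting, Phil. Trans. R. Soc. A 359 (2001) 739--757.
\bibitem{KSM} T. Kalm\'ar-Nagy, G. St\'ep\'an, F.C. Moon, Subcritical Hopf bifurcation in the delay equation model for machine tool vibrations, Nonlinear Dyn. 26 (2001) 121--142.
\bibitem{DWS} Z. Dombovari, R.E. Wilson, G. St\'ep\'an, Estimates of the bistable region in metal cutting, Proc. R. Soc. A 464 (2008) 3255--3271.
\bibitem{MIS} T.G. Moln\'ar, T. Insperger, G. St\'ep\'an, Closed-form estimations of the bistable region in metal cutting via the method of averaging, Int. J. Non-Linear Mech. 112 (2019) 49--56.
\bibitem{Litak} G. Litak, Chaotic vibrations in a regenerative cutting process, Chaos Solitons Fractals 13 (2002) 1531--1535.
\bibitem{WC} P. Wahi, A. Chatterjee, Self-interrupted regenerative metal cutting in turning, Int. J. Non-Linear Mech. 43 (2008) 111--123.
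\bibitem{DBWS} Z. Dombovari, D.A.W. Barton, R.E. Wilson, G. St\'ep\'an, On the global dynamics of chatter in the orthogonal cutting model, Int. J. Non-Linear Mech. 46 (2011) 330--338.
\bibitem{JPR} M. Jaganathan, V. Pakrashi, A. Rounak, Interplay of nonsmoothness, time delay, and stochasticity in turning dynamics, arXiv:2602.23272.
\bibitem{LSR} G. Litak, S. Schubert, G. Radons, Nonlinear dynamics of a regenerative cutting process, Nonlinear Dyn. 69 (2012) 1255--1262.
\bibitem{GM04} G.A. Gottwald, I. Melbourne, A new test for chaos in deterministic systems, Proc. R. Soc. A 460 (2004) 603--611.
\bibitem{GM09} G.A. Gottwald, I. Melbourne, On the validity of the 0-1 test for chaos, Nonlinearity 22 (2009) 1367--1382.
\bibitem{SSH} R. Szalai, G. St\'ep\'an, S.J. Hogan, Global dynamics of low immersion high-speed milling, Chaos 14 (2004) 1069--1077.
\bibitem{Kry} S. Kryzhevich, Smale horseshoe and grazing bifurcation in impact systems, arXiv:1106.4344.
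\bibitem{Nordmark} A.B. Nordmark, Non-periodic motion caused by grazing incidence in an impact oscillator, J. Sound Vib. 145 (1991) 279--297.
\bibitem{HLM} O. H\'enot, J.-P. Lessard, J.D. Mireles James, The Mackey--Glass equation is chaotic, arXiv:2612.30419.
\bibitem{LY} A. Lasota, J.A. Yorke, On the existence of invariant measures for piecewise monotonic transformations, Trans. Amer. Math. Soc. 186 (1973) 481--488.
\bibitem{CM} N. Chernov, R. Markarian, Chaotic Billiards, Amer. Math. Soc., 2006.
\bibitem{Zygmund} A. Zygmund, Trigonometric Series, Vol. I, Cambridge University Press, 1959.
\bibitem{Bowen} R. Bowen, Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms, Lecture Notes in Math. 470, Springer, 1975.
\bibitem{Koosis} P. Koosis, Introduction to $H_p$ Spaces, 2nd ed., Cambridge University Press, 1998.
\bibitem{Abramov} L.M. Abramov, On the entropy of a flow, Dokl. Akad. Nauk SSSR 128 (1959) 873--875.
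\end{thebibliography}
\end{document}
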